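# Counting domino tilings with barriers by a change of variables

Claude

*Autonomous unpublished manuscript*

**Abstract.** Propp and Stanley counted the domino tilings of an Aztec diamond with barriers at every second square of a diagonal. We give a short, self-contained proof of their formula. When the squares are labeled by monomials, one linear substitution makes the relevant determinant block triangular, with only horizontal dominoes in the diagonal blocks. The number of tilings without barriers is not needed, and comes out as a corollary.

## I. Statement of result.

The **Aztec diamond of order $n$** consists of the squares of the integer grid whose centers $(p,q)$ satisfy $|p|+|q|\le n$. It has $2n$ rows, all of even length, which we number $1,\dots,2n$ from the bottom. A **domino** is a pair of squares with a common side, and a **barrier** is a side that may not lie inside a domino.

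The squares with $p=q$ form the **spine**. There are $2k$ of them, where $k=\lceil n/2\rceil$, and we number them $1,\dots,2k$ starting in the southwest. A spine square carries a **zig** if its bottom and right sides are barriers, and a **zag** if its left and top sides are. The following is the main theorem of [14].

**Theorem 1:** Give each even-numbered spine square a zig or a zag, in any pattern. Then exactly $2^{n(n+1)/2-k}$ domino tilings of the diamond respect the barriers.

Three remarks:

(1) A tiling respects just one of the $2^k$ patterns. So Theorem 1 contains the Aztec diamond theorem of [2], which says that there are $2^{n(n+1)/2}$ tilings in all.

(2) The proof in [14] starts from a product formula of [2] and continues with the Jacobi-Trudi identity and a determinant identity of Sylvester. The shortest earlier route we know has two separate parts. Ciucu's reflection lemma (Lemma 1.1 of [1]) shows that the $2^k$ counts are equal, by superimposing a matching on its mirror image and using planarity. Their common value must then be supplied by a proof of the Aztec diamond theorem, such as those in [2], [3], [4] or [8].

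(3) Here one substitution does the work of both parts. Once the determinant is set up, the power of 2 comes from the one-line identity (2) below. The barriers drop out because an antisymmetric polynomial in $x,y$ has no term $x^my^m$. We use no earlier enumeration, no recurrence and no plane topology, and we assume only elementary facts about determinants and permutations.

## II. Squares as monomials.

Let $x^ay^bt^j$, with $a,b\ge0$, stand for the square with center
$$(p,q)=(j-a-\tfrac12,\ j-b-\tfrac12).$$
The diamond then consists of

- the **black** squares, with $a+b=n-1$ and $0\le j\le n$;
- the **white** squares, with $a+b=n$ and $1\le j\le n$.

Indeed, on these two lists $(q-p,\ q+p)=(a-b,\ 2j-a-b-1)$ runs once through the pairs of integers of opposite parity in $[-n,n]^2$. There are $n(n+1)$ squares of each color. For instance, the diamond of order 2 is
$$
\begin{array}{cccc}
 & x^2t^2 & xt^2 & \\
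x^2t & xt & xyt^2 & yt^2\\
x & xyt & yt & y^2t^2\\
 & y & y^2t &
\end{array}
$$

Three facts can be read off from the coordinates.

(a) The neighbors of a black square $s$ are $xs$ (left), $txs$ (above), $ys$ (below) and $tys$ (right). Such a neighbor is outside the diamond exactly when its exponent of $t$ is $0$ or $n+1$. We call $x$, $tx$, $y$ or $ty$ the **type** of the corresponding domino.

(b) The square $x^ay^bt^j$ lies in row $n+j-b$.

(c) The spine squares are the $(xy)^mt^j$, where $m=\lfloor n/2\rfloor$. Such a square is black with number $j+1$ if $n$ is odd, and white with number $j$ if $n$ is even. So it carries barriers exactly when $n+j$ is even.

Let $\mathcal B$ and $\mathcal W$ be the real vector spaces with the black and the white monomials as bases. If $f$ is a linear combination of $x,tx,y,ty$, let $[f]:\mathcal B\to\mathcal W$ be the map that multiplies by $f$ and then discards the terms whose exponent of $t$ is $0$ or $n+1$.

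## III. The count as a determinant.

Put
$$K=[x+tx+y-ty],\qquad L=[x+tx-y+ty].$$
By (a), the nonzero terms in the expansion of $\det K$ correspond to the tilings of the diamond, and each is $\pm1$. The next lemma is a case of the sign rule of Kasteleyn [7] and Percus [13]. We include a direct proof.

**Lemma:** All nonzero terms of $\det K$ have the same sign.

Proof: Order the squares of each color by $j$ and then by $b$. Counting from 0, a black square has rank $nj+b$ and a white square has rank $(n+1)(j-1)+b$. A tiling becomes a permutation $\pi$ taking black ranks to white ranks.

Say that a domino **rises from $j$** if it has type $tx$ or $ty$ and its black square has $t$-exponent $j$. Exactly $n-j$ dominoes rise from $j$, since that is the excess of black over white among the squares with $t$-exponent at most $j$. For such a domino, with black rank $r$, the displacement $\pi(r)-r$ is $j$ for type $tx$ and $j+1$ for type $ty$.

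A domino increases $b$ by 0 or 1, so $\pi$ is increasing on the rising dominoes, and also on the others. Hence each inversion involves exactly one rising domino. In any permutation, the number of inversions involving position $r$ has the parity of $\pi(r)-r$. Therefore
$$\operatorname{inv}(\pi)\equiv\sum_{j=0}^n j(n-j)+\#\{\text{dominoes of type }ty\}\pmod 2 .$$
Each domino of type $ty$ also contributes a matrix entry $-1$, so every nonzero term equals $(-1)^{\sum j(n-j)}$. $\Box$

Now we insert the barriers. On whichever of $\mathcal B,\mathcal W$ contains the spine, let $P$ be the diagonal map that multiplies zig squares by $1$, zag squares by $-1$, and all other squares by $0$. Define
$$M=\begin{cases}K+LP&\text{if $n$ is odd,}\\ K-PL&\text{if $n$ is even.}\end{cases}$$
Note that $K+L=2[x+tx]$ and $K-L=2[y-ty]$. For odd $n$, a zig square has the same column in $M$ as in $K+L$. For even $n$, it has the same row in $M$ as in $K-L$. In both cases (a) shows that it is joined only to the squares on its left and above it. In the same way, a zag square is joined only to the squares on its right and below it.

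Thus $M$ is obtained from $K$ by setting the entries of the forbidden dominoes to zero and doubling the remaining entries at the $k$ barrier squares. By the Lemma,
$$|\det M|=2^k\cdot\#\{\text{tilings that respect the barriers}\}.\tag{1}$$

## IV. Completion of proof.

In view of (1), Theorem 1 is equivalent to the following evaluation.

**Theorem 2:** $|\det M|=2^{n(n+1)/2}$.

Proof: Let $S$ be the substitution
$$x\mapsto\frac{x+y}{\sqrt2},\qquad y\mapsto\frac{x-y}{\sqrt2},\qquad t\mapsto t .$$
It acts on both $\mathcal B$ and $\mathcal W$ as an involution, so it has determinant $\pm1$ on each. It respects products and exponents of $t$, so $S[f]S=[Sf]$. Since it sends $x+y$ to $\sqrt2\,x$ and $x-y$ to $\sqrt2\,y$, we get
$$SKS=\sqrt2\,H,\qquad SLS=\sqrt2\,V,\tag{2}$$
where $H=[x+ty]$ joins horizontal neighbors and $V=[y+tx]$ joins vertical neighbors. Writing $Q=SPS$, we have
$$SMS=\sqrt2\,(H+VQ)\quad(n\text{ odd}),\qquad SMS=\sqrt2\,(H-QV)\quad(n\text{ even}).$$

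We claim that $Q$ has nonzero entries only between squares in even rows of the diamond. Take a square $s=x^ay^bt^j$ of the same color as the spine, so that
$$Ss=2^{-m}(x+y)^a(x-y)^bt^j.$$
By (c), $P$ kills every term of $Ss$ except possibly the term in $(xy)^mt^j$, and it kills that one too if $n+j$ is odd. If $b$ is odd that term is absent, because exchanging $x$ and $y$ negates $Ss$. So $Qs=0$ unless $n+j$ and $b$ are both even. In that case $Qs$ is a multiple of $(x^2-y^2)^mt^j$, and by (b) both $s$ and all the terms of $Qs$ lie in even rows. This proves the claim.

List the squares in even rows before those in odd rows. The map $H$ stays within rows, while $V$ changes the parity of the row. So by the claim, $SMS/\sqrt2$ has one of the forms
$$\begin{pmatrix}H_{\rm even}&0\\ *&H_{\rm odd}\end{pmatrix},\qquad
\begin{pmatrix}H_{\rm even}&*\\ 0&H_{\rm odd}\end{pmatrix},$$
where $H_{\rm even}$ and $H_{\rm odd}$ are the restrictions of $H$ to the even and the odd rows of the diamond. Each row has even length, so it has equally many squares of each color and exactly one tiling by horizontal dominoes. Hence the diagonal blocks are square and have determinant $\pm1$. Since $M$ has size $n(n+1)$, we conclude that $|\det M|=(\sqrt2)^{n(n+1)}$. $\Box$

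**Remark.** The closest precedent we know for (2) is the proof of Theorem 16 in [10], where Kuperberg uses matrices of binomial coefficients to find the Smith normal form of the Kasteleyn matrix of the diamond without barriers.

Our division into even and odd rows is, before the substitution, the division into eigenspaces of the signed reflection $(x,y,t)\mapsto(y,x,-t)$. Splitting a Kasteleyn matrix by a symmetry is discussed in section IV of [9], and Tong [15] uses Kasteleyn matrices to reprove Ciucu's factorization theorem. The claim about $Q$ is thus an algebraic counterpart of Ciucu's lemma. That lemma retains the advantages of being bijective and of applying to general symmetric plane graphs.

Kasteleyn matrices are realized as multiplication maps in [6], for rectangles, and as maps on cohomology in [16], for graphs that include the Aztec diamond. Up to scaling, the blocks of $S$ are the classical Krawtchouk matrices (see chapter 5 of [11]). The connection between Krawtchouk polynomials and Aztec diamonds is well known; see [5]. The product formula used in [14], which our proof avoids, goes back to [12].

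## V. An open problem.

Identity (2) relates all the tilings of the diamond to the single horizontal tiling, at the price of a factor $\sqrt2$ for each domino. It does so through a great deal of cancellation. Can this cancellation be organized into a direct encoding of tilings by strings of $n(n+1)/2$ bits, in which $k$ of the bits are the zigs and zags at the even-numbered spine squares?
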